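# Cyclotomic $q$-Schur algebras as quotients of $(q,\mathbf Q)$-current algebras: surjectivity and the kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wada constructed a homomorphism from an algebra $\mathcal U_{q,\mathbf Q}(\mathbf m)$ to the cyclotomic $q$-Schur algebra $\mathscr S_{n,r}(\mathbf m)$, and proved that it is surjective when $m_k\ge n$ for all $k<r$. We prove surjectivity for every $n$ and $\mathbf m$, over every commutative ring and for all parameters. We also show that the kernel is generated by explicit elements of the Cartan subalgebra. For a suitable integral form, this description of the kernel holds over every commutative ring.

**Contents.** 0. Introduction. 1. Notation. 2. The algebra $\mathcal U$ and its integral forms. 3. Review of cyclotomic $q$-Schur algebras. 4. The affine tensor space. 5. The affine Schur algebra. 6. Surjectivity. 7. The kernel. 8. The case $q=1$.

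## 0. Introduction

**0.1.** Let $\mathscr S_{n,r}(\mathbf m)$ be the cyclotomic $q$-Schur algebra of [DJM], where $\mathbf m=(m_1,\dots,m_r)$ is a tuple of positive integers. For $r=1$ it is a quotient of $U_q(\mathfrak{gl}_m)$ for all $m$ and $n$, and the kernel is known [DG]. For general $r$, Wada [W16, Theorem 8.1] constructed a homomorphism
$$\Psi:\mathcal U_{q,\mathbf Q}(\mathbf m)\to\mathscr S_{n,r}(\mathbf m)$$
and an integral version of it. He proved surjectivity when $m_k\ge n$ for all $k<r$, and expected this condition to be unnecessary [W16, Remark 8.2]. The condition comes from the Borel subalgebras of [DR]. For a fixed $\mathbf m$ and $r\geq 2$, it leaves only finitely many $n$.

Kodera and Wada [KW21] proved a PBW theorem for the $\mathfrak{sl}_m$-version of $\mathcal U_{q,\mathbf Q}(\mathbf m)$ and related it to the shifted quantum affine algebras of [FT]. Wada [W24] then obtained the surjection from a Schur–Weyl duality, again for large $\mathbf m$; see [KW26] for applications to cell modules.

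Two presentations of cyclotomic $q$-Schur algebras are known. The one in [W11] is for large $\mathbf m$ and involves polynomials that are not given explicitly. Shen, Song and Wang [SSW] give a diagrammatic presentation, for invertible $Q_k$, of the category whose objects are multicompositions of all lengths. Its relations and factorizations do not stay within a fixed $\mathbf m$.

**0.2.** Let $R$ be any commutative ring, with any parameters $q\in R^\times$ and $Q_0,\dots,Q_{r-1}\in R$. Let $n$ and $\mathbf m$ be arbitrary.

In Theorem 6.3 we prove that $\mathscr S_{n,r}(\mathbf m)$ over $R$ is generated by the weight idempotents and the divided powers of the generators $X^\pm_{i,0}$. In particular, **Wada's homomorphism and all its specializations are surjective**.

In Theorem 7.3 we determine the kernel. The Cartan generators at a position $j$ can be regarded as symmetric functions of an alphabet $Y_j$. We use a modified integral form $\dot{\mathbf U}_{\mathbb A}$ containing the elementary symmetric functions $e_t[Y_j]$. Then **$\mathscr S_{n,r}(\mathbf m)$ over $R$ is the quotient of $R\otimes\dot{\mathbf U}_{\mathbb A}$ by the relations**
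$$
\begin{aligned}
&\text{(a)}\quad 1_\nu=0 &&(\nu\notin\varLambda_n),\\
&\text{(b)}\quad e_t[Y_j]\,1_\nu=0 &&(\nu\in\varLambda_n,\ t>\nu_j),\\
&\text{(c)}\quad e_t[Y_1]\,1_\nu=Q_0^t\,q^{t(\nu_1-1)}\begin{bmatrix}\nu_1\\ t\end{bmatrix}1_\nu &&(\nu\in\varLambda_n,\ t\ge1),
\end{aligned}
$$
where $\varLambda_n$ is the set of compositions of $n$ with $m=\sum m_k$ parts. To our knowledge this is new even for large $\mathbf m$. Over the generic field it gives generators of $\ker\Psi$ itself (Corollary 7.4). The integral statement concerns $\dot{\mathbf U}_{\mathbb A}$, which contains the image of Wada's integral form; we do not give generators of the kernel inside his form.

In §8 we remove the condition on $\mathbf m$ from Wada's surjection and tensor product decomposition at $q=1$.

**0.3.** We first show that (a) and (b) define an algebra of operators on an affine tensor space, with a basis indexed by decorated matrices (§§4–5). This basis behaves well when positions are deleted, which allows us to pass from large $\mathbf m$ to arbitrary $\mathbf m$. To find the kernel, we add new components on the left, apply the cellular basis theorem in higher level, and then remove the new positions one at a time.

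Several ingredients have earlier models. The monomials and the stabilization argument follow [BLM]. The shifted affine tensor space is close to that of [W24], and decorated bases for related algebras appear in [MS] and [SSW]. For unshifted affine analogues see [DF] and [Fu]. The identity in Lemma 6.2 is of Garland type [G], [CP]. Relation (c) resembles the truncation of shifted Yangians at the first node in [BK06], and [BK08] is a degenerate counterpart of the surjection over $\mathbb C$.

## 1. Notation

**1.1.** Put $\mathbb A=\mathbb Z[q^{\pm1},Q_0,\dots,Q_{r-1}]$, and let $\mathbb K$ be its fraction field. These are $\widetilde{\mathbb A}$ and $\widetilde{\mathbb K}$ in [W16]. We grade $\mathbb A$ by $\deg Q_k=1$, $\deg q=0$. We use the symmetric $q$-integers and $q$-binomial coefficients, and write $X^{(d)}=X^d/[d]!$.

**1.2. Cartan data.** We call $1,\dots,m$ the *positions*. The first $m_1$ of them form the first *component*, the next $m_2$ form the second, and so on. For $1\le i<m$ put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}\in\mathbb Z^m$ and
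$$\theta_i(z)=\begin{cases}z-Q_k&\text{if } i=m_1+\dots+m_k,\\ 1&\text{otherwise.}\end{cases}$$
Let $\varLambda_n=\{\nu\in\mathbb Z_{\ge0}^m\mid\sum\nu_j=n\}$. For $\nu\in\varLambda_n$, cut $\{1,\dots,n\}$ into consecutive intervals of lengths $\nu_1,\dots,\nu_m$, called the *blocks* of $\nu$.

A nonempty set $D$ of positions is *admissible* if the components that it meets are consecutive. Then $D$ is itself a datum of the above kind, with the corresponding parameters $Q_k$. When comparing two data, we extend scalars to the larger polynomial ring without comment.

**1.3. Symmetric functions.** Let $\mathrm{Sym}=\mathbb A[e_1,e_2,\dots]$ be the ring of symmetric functions, with power sums $p_t$. Let $\mathrm{Sym}_d$ be the ring of symmetric polynomials in $d$ variables, with $\mathrm{Sym}_d=0$ for $d<0$. We use plethystic notation:
$$p_t[Y\pm Y']=p_t[Y]\pm p_t[Y'],\qquad p_t[q^2Y]=q^{2t}p_t[Y],$$
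and we write $f[Y+Y']=\sum f'[Y]f''[Y']$. These operations are defined over $\mathbb A$. In particular, an algebra containing $\mathrm{Sym}[Y]$ and $\mathrm{Sym}[Y']$ contains $\mathrm{Sym}[Y\pm Y']$.

## 2. The algebra $\mathcal U$ and its integral forms

**Definition 2.1** ([W16, Definition 4.2]). The $\mathbb K$-algebra $\mathcal U=\mathcal U_{q,\mathbf Q}(\mathbf m)$ has generators $X^\pm_{i,t}$, $I^\pm_{j,t}$, $K_j^{\pm1}$ for $1\le i<m$, $1\le j\le m$, $t\ge0$. In the following relations $\sigma,\epsilon$ are signs, and $a$ is the $j$-th coordinate of $\alpha_i$.

- **(U1)** The $K$'s and $I$'s commute, and $K_j^{2\sigma}=1+\sigma(q-q^{-1})I^{-\sigma}_{j,0}$.
- **(U2)** $K_jX^\epsilon_{i,t}K_j^{-1}=q^{\epsilon a}X^\epsilon_{i,t}$.
- **(U3)** $[I^\sigma_{j,s+1},X^\epsilon_{i,t}]=q^{\sigma\epsilon a}I^\sigma_{j,s}X^\epsilon_{i,t+1}-q^{-\sigma\epsilon a}X^\epsilon_{i,t+1}I^\sigma_{j,s}$.
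- **(U4)** $[X^+_{i,t},X^-_{j,s}]=0$ for $i\ne j$. For $i=j$, the commutator is $\widetilde K_iJ_{i,s+t}$ if $\theta_i=1$, and $\widetilde K_i(J_{i,s+t+1}-Q_kJ_{i,s+t})$ if $\theta_i=z-Q_k$.
- **(U5)** The elements $x_{i,t}=q^{it}X^+_{i,t}$ satisfy
$$x_{i,t+1}x_{j,s}-q^{C_{ij}}x_{j,s}x_{i,t+1}=q^{C_{ij}}x_{i,t}x_{j,s+1}-x_{j,s+1}x_{i,t},$$
where $C$ is the Cartan matrix of type $A_{m-1}$. They commute if $|i-j|>1$. If $|i-j|=1$, the symmetrization in $s,t$ of $x_{j,u}x_{i,s}x_{i,t}-[2]x_{i,s}x_{j,u}x_{i,t}+x_{i,s}x_{i,t}x_{j,u}$ vanishes. The elements $q^{it}X^-_{i,t}$ satisfy the same relations with all products reversed.

Here $\widetilde K_i=K_iK_{i+1}^{-1}$ and $J_{i,0}=(1-\widetilde K_i^{-2})/(q-q^{-1})$. The remaining $J_{i,t}$ are given by
$$1+(q-q^{-1})\sum_{t\ge1}J_{i,t}w^t=\gamma_i^+(w)\gamma_{i+1}^-(w),\qquad \gamma_j^\sigma(w)=1+\sigma(q-q^{-1})\sum_{t\ge1}q^{-\sigma t}I^\sigma_{j,t}w^t .$$

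**2.2.** Define $p^\sigma_{j,t}$ by $\log\gamma^\sigma_j(w)=\sum_{t\ge1}(1-q^{-2\sigma t})p^\sigma_{j,t}w^t/t$. Let $\tau$ denote the shift of the index $t$ by one. Relations (U1)–(U3) give
$$\gamma^\sigma_j(w)X^\epsilon_{i,t}\gamma^\sigma_j(w)^{-1}=\Big(\frac{1-q^{-2\sigma}w\tau}{1-w\tau}\Big)^{\epsilon a}X^\epsilon_{i,t}.$$
Taking logarithms, we get
$$[p^\sigma_{j,s},X^\epsilon_{i,t}]=\epsilon a\,X^\epsilon_{i,s+t}.\tag{2.2.1}$$
Thus the elements $p^+_{j,t}-p^-_{j,t}$ are central. Let $\mathbf U$ be the quotient of $\mathcal U$ by them. For $f\in\mathrm{Sym}$, define $f[Y_j]\in\mathbf U$ by $p_t[Y_j]=p^\pm_{j,t}$. Then
$$J_{i,t}\in\mathbb K\otimes\mathrm{Sym}[Y_i-q^2Y_{i+1}]\qquad(t\ge1).\tag{2.2.2}$$

Let $\mathbf U^\pm$ be the subalgebras generated by the $X^\pm_{i,t}$, and let $\mathbf U^0$ be generated by the $K_j^{\pm1}$ and $f[Y_j]$. The relations give $\mathbf U=\mathbf U^-\mathbf U^+\mathbf U^0$. There is an anti-involution $\dagger$ exchanging $X^+_{i,t}$ and $X^-_{i,t}$ and fixing $\mathbf U^0$. For an interval $D$ of positions there is an evident homomorphism $\mathbf U(D)\to\mathbf U$.

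**2.3.** Put $E_i=X^+_{i,0}$ and $F_i=X^-_{i,0}$. For $f\in\mathrm{Sym}$, define the *dotted divided powers*
$$E_i^{(d)}(f)=\sum f'[Y_i]\,E_i^{(d)}\,f''[-Y_i],\qquad F_i^{(d)}(f)=\sum f'[-Y_i]\,F_i^{(d)}\,f''[Y_i].$$
If $f$ is a product of power sums, these are iterated commutators. By (2.2.1), they are therefore polynomials in the $X^+_{i,t}$, respectively the $X^-_{i,t}$. They are homogeneous of degree $\deg f$ for the grading $\deg X^\pm_{i,t}=t$.

Wada's integral form $\mathcal U_{\mathbb A}$ is generated by the $X^{\pm(d)}_{i,t}$, $I^\pm_{j,t}$, $K_j^{\pm1}$ and Lusztig's elements $\left[\begin{smallmatrix}K_j;0\\ d\end{smallmatrix}\right]$.

Let $\dot{\mathbf U}$ be the modified form of $\mathbf U$ in the sense of [L], with idempotents $1_\nu$ for $\nu\in\mathbb Z^m$ and $K_j1_\nu=q^{\nu_j}1_\nu$. We define $\dot{\mathbf U}_{\mathbb A}$ to be the $\mathbb A$-subalgebra generated by all
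$$E_i^{(d)}1_\nu,\qquad F_i^{(d)}1_\nu,\qquad f[Y_j]1_\nu\quad(f\in\mathrm{Sym}).$$

**2.4.** We need the following part of the PBW theorem in [KW21, §1], which rests on [T]. Consider the algebra with generators $x_{i,t}$ ($t\ge0$) and relations (U5). Its component of weight $\beta$ and degree $t$ has dimension equal to the number of multisets of pairs $(\varepsilon_i-\varepsilon_j,s)$, with $i<j$ and $s\ge0$, whose sum is $(\beta,t)$. This is stated there over $\mathbb C$. Taking $q$ transcendental gives it over $\mathbb Q(q)$, and hence over $\mathbb K$.

## 3. Review of cyclotomic $q$-Schur algebras

**3.1.** Let $\widehat{\mathscr H}$ be the $\mathbb A$-algebra generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$ and $(T_a-q)(T_a+q^{-1})=0$ for $a\ge1$. Put $L_1=T_0$, $L_{a+1}=T_aL_aT_a$ and $P=\mathbb A[L_1,\dots,L_n]$. This is the polynomial part of the affine Hecke algebra. It is free on $\{T_w\mid w\in\mathfrak S_n\}$ as a left and as a right $P$-module, and
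$$fT_a=T_a\,(s_af)+(q-q^{-1})L_{a+1}\frac{f-s_af}{L_{a+1}-L_a}\qquad(f\in P).\tag{3.1.1}$$
It is graded by $\deg L_a=\deg Q_k=1$. The Ariki–Koike algebra $\mathscr H$ is its quotient by $\prod_{k=0}^{r-1}(L_1-Q_k)$.

For $\mu\in\varLambda_n$, let $a_k$ be the sum of the entries of $\mu$ in the first $k$ components, and put
$$x_\mu=\sum_{w\in\mathfrak S_\mu}q^{\ell(w)}T_w,\qquad y_\mu=\prod_{k=1}^{r-1}\prod_{a=1}^{a_k}(L_a-Q_k),\qquad m_\mu=x_\mu y_\mu=y_\mu x_\mu .$$
These are taken to be zero for $\mu\notin\varLambda_n$. Put $M=\bigoplus_\mu m_\mu\mathscr H$ and $\mathscr S=\mathscr S_{n,r}(\mathbf m)=\operatorname{End}_{\mathscr H}(M)$.

If $\mu_1>0$, then $m_\mu(L_1-Q_0)=0$ in $\mathscr H$. Hence
$$m_\mu L_a=q^{2(a-1)}Q_0\,m_\mu\qquad(1\le a\le\mu_1).\tag{3.1.2}$$

**3.2.** Let $\mathbf m'=(\max(m_k,n))_k$. We regard the positions of $\mathbf m$ as an admissible set $D$ of positions of $\mathbf m'$. Let $1_D$ be the sum of the weight idempotents supported on $D$. By definition, $\mathscr S=1_D\mathscr S_{n,r}(\mathbf m')1_D$.

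We recall the basis theorem of [DJM, §6] for $\mathbf m'$. The module $\operatorname{Hom}_{\mathscr H}(m_\nu\mathscr H,m_\mu\mathscr H)$ has a basis $\{\varphi_{ST}\}$. Here $S,T$ are semistandard tableaux of weights $\mu,\nu$, whose common shape $\lambda$ is an $r$-partition of $n$. We use the following properties.

- The element $\varphi_{ST}(m_\nu)=m_{ST}$ lies in $\mathscr Hm_\nu$. It is a sum of terms $q^kT_wm_\lambda T_{w'}$, with $k,w,w'$ determined by $S$ and $T$.
- The map $\varphi_{ST}$ factors through $m_\lambda\mathscr H$.

The theorem holds over any ring, so the algebra over $R$ is $R\otimes_{\mathbb A}\mathscr S$.

**Theorem 3.3** ([W16, §7 and Theorem 8.1]). *There is a homomorphism $\Psi:\mathcal U\to\mathbb K\otimes\mathscr S$ such that $K_jm_\mu=q^{\mu_j}m_\mu$ and, with $N=\mu_1+\dots+\mu_i$,*
$$
\begin{aligned}
X^+_{i,t}\,m_\mu&=q^{1-\mu_{i+1}}\,m_{\mu+\alpha_i}\,L_{N+1}^t\sum_{h=0}^{\mu_{i+1}-1}q^hT_{N+1}\cdots T_{N+h},\\
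X^-_{i,t}\,m_\mu&=q^{1-\mu_i}\,m_{\mu-\alpha_i}\,L_N^t\,\theta_i(L_N)\sum_{h=0}^{\mu_i-1}q^hT_{N-1}\cdots T_{N-h},\\
\gamma^\pm_j(w)\,m_\mu&=m_\mu\prod_{a\in\text{block }j}\frac{1-q^{\mp2}L_aw}{1-L_aw}.
\end{aligned}
$$
*It restricts to $\Psi_{\mathbb A}:\mathcal U_{\mathbb A}\to\mathscr S$, and this map is surjective if $m_k\ge n$ for all $k<r$.*

The last formula is the generating series of Wada's polynomials $\Phi^\pm_t$. It shows that $\Psi$ factors through $\mathbf U$, and that $f[Y_j]m_\mu=m_\mu f(L_a:a\in\text{block }j)$.

**3.4. Adding components.** Suppose that we add $s$ new components on the left, with new parameters $Q_{-s},\dots,Q_{-1}$ of degree one. The new Ariki–Koike algebra $\mathscr H^{(s)}$ is the quotient of $\widehat{\mathscr H}$ by $\prod_{k=-s}^{r-1}(L_1-Q_k)$, which has degree $r+s$.

If $\mu$ is supported on the old components, then $y_\mu$ is unchanged. It is a non-zero-divisor in $\widehat{\mathscr H}$, of degree at most $n(r-1)$. Therefore
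$$x_\mu\widehat{\mathscr H}\to m_\mu\mathscr H^{(s)},\quad x_\mu h\mapsto m_\mu h,\quad\text{is injective in degrees }<r+s-n(r-1).\tag{3.4.1}$$

## 4. The affine tensor space

Put $\widehat M=\bigoplus_{\mu\in\varLambda_n}x_\mu\widehat{\mathscr H}$.

**Proposition 4.1.** *The formulas of Theorem 3.3, with $x_\mu$ in place of $m_\mu$, define an action of $\mathbf U$ on $\mathbb K\otimes\widehat M$ commuting with $\widehat{\mathscr H}$. The map $x_\mu h\mapsto m_\mu h$ intertwines this action with $\Psi$.*

*Proof.* The formulas define $\widehat{\mathscr H}$-linear maps provided that each $T_a$ with $s_a\in\mathfrak S_\mu$ acts by $q$ on the proposed images of $x_\mu$. We must check this, and check each defining relation on $x_\mu$.

After clearing the denominators $q-q^{-1}$, each assertion is an identity of bounded degree in $\widehat M$. By Theorem 3.3, its image holds over $\mathscr H^{(s)}$ for every $s$. Now apply (3.4.1) with $s$ large. The last assertion is clear from the formulas. ∎

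**4.2. Words.** The right $P$-module $\widehat M$ has a basis $\{v_{\mathbf i}\}$ indexed by the words $\mathbf i\in\{1,\dots,m\}^n$. Namely, let $\mathbf i_\mu$ be the weakly increasing word of content $\mu$. Then $v_{\mathbf i_\mu w}=x_\mu T_w$ for $w$ minimal in $\mathfrak S_\mu w$.

For words of the same content, write $\mathbf j\le\mathbf i$ if $\mathbf j$ is obtained from $\mathbf i$ by repeatedly exchanging two letters that form an inversion. This is the Bruhat order. Let $\mathrm{rk}_c(\mathbf i)$ be the function $b\mapsto\#\{a\le b\mid i_a>c\}$. By the standard criterion (see [BB, Chapter 2]), $\mathbf j\le\mathbf i$ if and only if $\mathrm{rk}_c(\mathbf j)\le\mathrm{rk}_c(\mathbf i)$ for all $c$.

Put $\widehat M_{<\mathbf i}=\sum_{\mathbf j<\mathbf i}v_{\mathbf j}P$. By (3.1.1),
$$f[Y_c]\,v_{\mathbf i}\in v_{\mathbf i}\,f(L_a:i_a=c)+\widehat M_{<\mathbf i}.\tag{4.2.1}$$

Let $\overline F_c$ be the operator defined like $F_c$, but with $\theta_c$ replaced by $1$. The $\mathbb A$-span of the $v_{\mathbf i}$ is Jimbo's tensor space [J]. On it, $E_c$ and $\overline F_c$ are the Chevalley generators, for the coproducts $E\otimes\widetilde K+1\otimes E$ and $F\otimes1+\widetilde K^{-1}\otimes F$. Thus
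$$E_c^{(d)}v_{\mathbf i}=\sum_Zq^{\kappa(Z)}v_{\mathbf i^Z}.\tag{4.2.2}$$
Here $Z$ runs over the sets of $d$ places carrying the letter $c+1$, and $\mathbf i^Z$ is obtained by changing these letters to $c$. Each pair $a<b$ with $a\in Z$ and $b\notin Z$ contributes $1$ to $\kappa(Z)$ if $i_b=c$, and $-1$ if $i_b=c+1$. The formula for $\overline F_c^{(d)}$ is the same, with $c$ and $c+1$ exchanged and with $a<b$ replaced by $a>b$.

**Lemma 4.3.** *Put $N=\mu_1+\dots+\mu_c$. Then*
$$
\begin{aligned}
E_c^{(d)}(f)\,x_\mu&=x_{\mu+d\alpha_c}\,f(L_{N+1},\dots,L_{N+d})\,\Sigma^+,\\
F_c^{(d)}(f)\,x_\mu&=x_{\mu-d\alpha_c}\,f(L_{N-d+1},\dots,L_N)\prod_{a=N-d+1}^{N}\theta_c(L_a)\;\Sigma^-.
\end{aligned}
$$
*Here $\Sigma^\pm=q^{-d(b-d)}\sum_wq^{\ell(w)}T_w$. For $\Sigma^+$, $b=\mu_{c+1}$ and $w$ runs over the minimal right coset representatives of $\mathfrak S_d\times\mathfrak S_{b-d}$ in the symmetric group of block $c+1$. For $\Sigma^-$, $b=\mu_c$ and we use $\mathfrak S_{b-d}\times\mathfrak S_d$ in block $c$.*

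*As operators, $F_c^{(d)}=\overline F_c^{(d)}\big(\prod_{a=1}^d\theta_c(z_a)\big)$, $X^{+(d)}_{c,t}=E_c^{(d)}(e_d^t)$ and $X^{-(d)}_{c,t}=F_c^{(d)}(e_d^t)$.*

*Proof.* Suppose that an operator $G$ sends $x_\mu$ to $x_{\mu\pm d\alpha_c}\,y\,\Sigma$. Assume that $y\in P$, and that $\Sigma$ lies in the finite Hecke algebra of block $c+1$ (for $+$) or block $c$ (for $-$). Then $\Sigma$ commutes with symmetric polynomials in the variables of block $c$ of $\mu$. So dotting $G$ by $f$ multiplies $y$ by $f$, evaluated at the $d$ variables that change block.

Apply this to the expressions for $E_c^{(d)}x_\mu$ and $\overline F_c^{(d)}x_\mu$ given by (4.2.2). This proves the formulas, with $\overline F_c$ in place of $F_c$ and without the factors $\theta_c$.

Next iterate the formulas of Theorem 3.3. Each new factor $L_a$ commutes with the $T$'s standing to its left. Hence $(X^\pm_{c,t})^dx_\mu$ has the above form, with $\Sigma$ independent of $t$ and $\theta_c$. The factor $y$ is $\prod L_a^t$ for the sign $+$, and $\prod L_a^t\theta_c(L_a)$ for the sign $-$. The remaining assertions follow. ∎

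In particular, $\mathcal U_{\mathbb A}$ and $\dot{\mathbf U}_{\mathbb A}$ preserve $\widehat M$.

**Lemma 4.4.** *Let $\mathbf i$ be a word of content $\mu$, and list the places whose letter is $c$ or $c+1$. Assume one of the following.*

1. *The last $d$ of these places carry $c+1$. Let $\mathbf i'$ be obtained by changing them to $c$, and put $G=E_c^{(d)}$.*
2. *The first $d$ of these places carry $c$. Let $\mathbf i'$ be obtained by changing them to $c+1$, and put $G=\overline F_c^{(d)}$.*

*Then $Gv_{\mathbf i}\in v_{\mathbf i'}+\widehat M_{<\mathbf i'}$ and $G\widehat M_{<\mathbf i}\subset\widehat M_{<\mathbf i'}$.*

*Proof.* Let $\mathbf j\le\mathbf i$, and suppose that $v_{\mathbf j'}$ occurs in $Gv_{\mathbf j}$. Only $\mathrm{rk}_c$ changes from $\mathbf j$ to $\mathbf j'$. In the two cases we have, respectively,
$$\mathrm{rk}_c(\mathbf j')\le\min\{\mathrm{rk}_c(\mathbf j),\ \mathrm{rk}_{c+1}(\mathbf j)+\mu_{c+1}-d\},\qquad \mathrm{rk}_c(\mathbf j')\le\min\{\mathrm{rk}_c(\mathbf j)+d,\ \mathrm{rk}_{c-1}(\mathbf j)\}.$$
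Equality holds for the pair $(\mathbf i,\mathbf i')$. Hence $\mathbf j'\le\mathbf i'$.

Suppose that $\mathbf j'=\mathbf i'$. In case 1, $\mathbf j$ is obtained from $\mathbf i'$ by raising $d$ letters $c$. Raising the last $d$ of them minimizes $\mathrm{rk}_c$ and gives $\mathbf i$. In case 2, $\mathbf j$ is obtained by lowering $d$ letters $c+1$. Lowering the first $d$ minimizes $\mathrm{rk}_c$ and gives $\mathbf i$. So $\mathbf j\ge\mathbf i$ in both cases, and $\mathbf j=\mathbf i$.

Finally, the exponent $\kappa$ is zero for the change from $\mathbf i$ to $\mathbf i'$. ∎

**4.5. Monomials and symbols.** Let $A=(a_{ij})_{i\ne j}$ be a family of nonnegative integers, and put $\|A\|=\sum a_{ij}(i-j)^2$. Define
$$E_{A,j}=E_1^{(b_1)}\cdots E_{j-1}^{(b_{j-1})}\quad\Big(b_c=\sum_{i\le c}a_{ij}\Big),\qquad F_{A,j}=F_{m-1}^{(b'_{m-1})}\cdots F_j^{(b'_j)}\quad\Big(b'_c=\sum_{i>c}a_{ij}\Big).$$
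An *$A$-monomial* is a product of all the $E_{A,j}$ and $F_{A,j}$ in which, read from right to left, the $E_{A,j}$ occur with increasing $j$ and the $F_{A,j}$ with decreasing $j$. **The two sequences may be interleaved arbitrarily.** A *decorated* $A$-monomial is obtained by inserting elements $f[Y_c]$ anywhere before, between or after the divided powers.

Take alphabets $Z_{ij}$, of size $a_{ij}$ for $i\ne j$ and infinite for $i=j$, and put
$$\mathcal P_A=\bigotimes_{i\ne j}\mathrm{Sym}_{a_{ij}}[Z_{ij}]\otimes\bigotimes_j\mathrm{Sym}[Z_{jj}].$$
Read a monomial from right to left, with $Z_{ij}$ initially at position $j$. The factor $E_c^{(b_c)}$ of $E_{A,j}$ moves the $Z_{ij}$ with $i\le c$ from $c+1$ to $c$. The factor $F_c^{(b'_c)}$ of $F_{A,j}$ moves the $Z_{ij}$ with $i>c$ from $c$ to $c+1$. At the end, $Z_{ij}$ is at position $i$.

Evaluate each inserted $f[Y_c]$ on the sum of the alphabets that are at position $c$ at that moment. The product of these values is the *symbol* of the decorated monomial. We extend symbols linearly. A dotted divided power contributes $f$ evaluated on the alphabets that it moves.

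Each $Z_{ij}$ with $i\ne j$ is a difference of moved alphabets, and $Z_{jj}$ always stays at position $j$. So 1.3 gives the following.

**(4.5.1)** Fix an $A$-monomial and one moment in it. Every element of $\mathcal P_A$ is the symbol of a linear combination of expressions obtained by dotting the divided powers and inserting an element of $\mathrm{Sym}[Y_1]\cdots\mathrm{Sym}[Y_m]$ at that moment.

Given $\nu\in\mathbb Z^m$, put $a_{jj}=\nu_j-\sum_{i\ne j}a_{ij}$. We call $(A,\nu)$ *nonnegative* if all $a_{jj}\ge0$. In that case, cut block $j$ of $\nu$ into consecutive intervals of lengths $a_{mj},\dots,a_{1j}$, in this order. Let $\mathbf i_A$ be the word with the letter $i$ on the interval of length $a_{ij}$ in block $j$.

Specialize $Z_{ij}$ to the variables $L_a$ of that interval. This gives a surjection
$$\mathcal P_A\to\mathrm{Sym}_{A,\nu}:=\bigotimes_{i,j}\mathrm{Sym}_{a_{ij}}\subset P,\qquad\phi\mapsto\overline\phi .$$
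Put $\pi_A=\prod_{j\le c<i}\prod_{L_a\in Z_{ij}}\theta_c(L_a)$. For an operator $u$, let $\mathrm{co}_A(u)\in P$ be the coefficient of $v_{\mathbf i_A}$ in $ux_\nu$.

**Proposition 4.6.** *Let $(A,\nu)$ be nonnegative, and let $u$ be a combination of decorated $A$-monomials with symbol $\phi$. Then $\mathrm{co}_A(u)=\pi_A\overline\phi$. Moreover, $\mathrm{co}_B(u)=0$ for every nonnegative $(B,\nu)$ with $B\ne A$ and $\|B\|\ge\|A\|$.*

*Proof.* At each moment, consider the word whose letter on the interval $Z_{ij}$ is the current position of $Z_{ij}$. It starts as $\mathbf i_\nu$ and ends as $\mathbf i_A$.

A factor $E_c^{(b)}$ of $E_{A,j}$ changes a final segment of block $j$. At that moment no later block has been lowered, so the letters of the later blocks exceed $j\ge c+1$. Likewise, a factor $F_c^{(b)}$ of $F_{A,j}$ changes an initial segment of block $j$, while the letters of the earlier blocks are less than $j\le c$.

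Thus Lemma 4.4 applies at every step. Together with (4.2.1) and Lemma 4.3, it gives
$$ux_\nu\in v_{\mathbf i_A}\pi_A\overline\phi+\widehat M_{<\mathbf i_A}.$$

Write $\mathbf i_\nu=(k_1,\dots,k_n)$. The function $\sum_a(i_a-k_a)^2$ takes the value $\|A\|$ on $\mathbf i_A$. Exchanging an inversion at $a<b$ decreases it by $2(i_a-i_b)(k_b-k_a)$. This amount is nonnegative, and is zero only when $a$ and $b$ lie in the same block. Hence $\mathbf i_B<\mathbf i_A$ implies $\|B\|<\|A\|$. ∎

## 5. The affine Schur algebra

**5.1.** Consider the product basis of monomial symmetric polynomials in $\bigotimes_{i<j}\mathrm{Sym}_{a_{ij}}$. For each $\phi^+$ in this basis, choose a homogeneous combination $E_{A,\phi^+}\in\mathbf U^+$ of dotted versions of $E_{A,m}\cdots E_{A,2}$ with symbol $\phi^+$.

As $A$ runs over the upper triangular families, these elements are linearly independent, by Proposition 4.6 with $\nu$ large. In each weight and degree, their number is the dimension in 2.4. So they span $\mathbf U^+$. In the same way, we obtain elements $F_{A,\phi^-}$ spanning $\mathbf U^-$.

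For general $A$, put $Y_j^0=\sum_iZ_{ij}$. The ring $\mathcal P_A$ is free over $\bigotimes_j\mathrm{Sym}[Y_j^0]$ on the products $\phi^-\phi^+$. Define an $\mathbb A$-linear map $u_A:\mathcal P_A\to\mathbf U$ by
$$u_A\big(\phi^-\phi^+\,h[Y^0_1,\dots,Y_m^0]\big)=F_{A,\phi^-}\,E_{A,\phi^+}\,h[Y_1,\dots,Y_m].$$
Then $u_A(\phi)$ is a combination of decorated $A$-monomials with symbol $\phi$. Since $\mathbf U=\mathbf U^-\mathbf U^+\mathbf U^0$, every $u\in\mathbf U$ has a finite expansion
$$u=\sum_{B,\phi}u_B(\phi)\,g_{B,\phi}(K_1,\dots,K_m).\tag{5.1.1}$$
Here $\phi$ runs over the monomial basis of $\mathcal P_B$, and the $g_{B,\phi}$ are Laurent polynomials over $\mathbb K$.

**Proposition 5.2.**

1. *If $u$ preserves $\widehat M$ for every $n$, then in any expansion (5.1.1) we have $g_{B,\phi}(q^\nu)\in\mathbb A$ for all $\nu\in\mathbb Z^m$. In particular, $\dot{\mathbf U}_{\mathbb A}1_\nu=\sum_Bu_B(\mathcal P_B)1_\nu$, and this contains the image of $\mathcal U_{\mathbb A}1_\nu$.*
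2. *If $u$ is a combination of decorated $A$-monomials with symbol $\phi$, then for all $\nu\in\mathbb Z^m$,*
$$(u-u_A(\phi))1_\nu\in\sum_{\|B\|<\|A\|}u_B(\mathcal P_B)1_\nu .$$

*Proof.* First let all entries of $\nu$ be large. Then each $(B,\nu)$ that occurs is nonnegative, and the basis elements $\phi$ that occur specialize to distinct elements of the monomial basis of $\mathrm{Sym}_{B,\nu}$. Put $\phi_B=\sum_\phi g_{B,\phi}(q^\nu)\phi$. By Proposition 4.6,
$$\mathrm{co}_B(u)=\pi_B\overline{\phi_B}+\sum_{\|B'\|>\|B\|}\mathrm{co}_B\big(u_{B'}(\phi_{B'})\big).$$
The polynomial $\pi_B$ is a product of monic linear factors. So descending induction on $\|B\|$ shows that every $\phi_B$ has coefficients in $\mathbb A$.

A sequence $\nu_j\mapsto\sum_kc_kq^{k\nu_j}$ satisfies a linear recurrence with characteristic polynomial $\prod_k(z-q^k)$. Its first and last coefficients are units of $\mathbb A$. Hence integrality extends from large $\nu$ to all $\nu$, one coordinate at a time. This proves (1).

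For (2), apply the displayed formula to $u-u_A(\phi)$. Its coefficients $\mathrm{co}_B$ vanish for $\|B\|\ge\|A\|$. The same induction shows that the corresponding $g_{B,\phi}$ vanish at all large $\nu$, and hence identically. Now use (1). ∎

**5.3.** Let $\widehat{\mathscr S}=\widehat{\mathscr S}_n(\mathbf m)$ be the image of $\dot{\mathbf U}_{\mathbb A}$ in $\operatorname{End}_{\widehat{\mathscr H}}(\widehat M)$. It is a graded algebra. Let $\mathcal J$ be the ideal of $\dot{\mathbf U}_{\mathbb A}$ defined by (a) and (b) of 0.2. This ideal acts by zero on $\widehat M$.

**Theorem 5.4.** *We have $\dot{\mathbf U}_{\mathbb A}/\mathcal J\cong\widehat{\mathscr S}$. Fix $\nu\in\varLambda_n$. For each nonnegative $(A,\nu)$, choose any combinations of decorated $A$-monomials whose symbols specialize to a basis of $\mathrm{Sym}_{A,\nu}$. Together they give a basis of $\widehat{\mathscr S}1_\nu$.*

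*Proof.* For arbitrary $A$, let $\mathcal N_A$ be the ideal of $\mathcal P_A$ generated by the $e_t[Z_{jj}]$ with $t\ge0$ and $t>a_{jj}$. It is all of $\mathcal P_A$ if some $a_{jj}<0$. Otherwise it is the kernel of $\phi\mapsto\overline\phi$.

Fix $j$. Choose an $A$-monomial that begins, on the right, with the $E_{A,j'}$ for $j'\le j$ and the $F_{A,j'}$ for $j'\ge j$. After these factors, the only alphabet at position $j$ is $Z_{jj}$. So the weight at that moment has $j$-th entry $a_{jj}$. Inserting $e_t[Y_j]$ there, with $t>a_{jj}$, gives an element of $\mathcal J$ after multiplication by $1_\nu$, by (a) or (b).

By (4.5.1), further decorations produce any prescribed symbol $\phi\,e_t[Z_{jj}]$. Proposition 5.2(2) now gives
$$u_A(\mathcal N_A)1_\nu\subset\mathcal J+\sum_{\|B\|<\|A\|}u_B(\mathcal P_B)1_\nu .$$
By Proposition 5.2 and induction on $\|A\|$, the chosen elements span $(\dot{\mathbf U}_{\mathbb A}/\mathcal J)1_\nu$. Their images in $\widehat{\mathscr S}$ are linearly independent by Proposition 4.6. ∎

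Since $\mathcal J$ is stable under $\dagger$, this anti-involution descends to $\widehat{\mathscr S}$.

**Lemma 5.5.** *If $D$ is admissible, then $1_D\widehat{\mathscr S}1_D=\widehat{\mathscr S}_n(D)$, as algebras of operators on $1_D\widehat M$.*

*Proof.* Deleting zero entries of $\mu$ does not change $x_\mu$. So $1_D\widehat M$ is the affine tensor space of $D$. Let $i<i'$ be consecutive elements of $D$. By Lemma 4.3, the dotted divided powers of $\widehat{\mathscr S}_n(D)$ between these positions are
$$E_i^{(d)}(f)E_{i+1}^{(d)}\cdots E_{i'-1}^{(d)}1_D\qquad\text{and}\qquad F_{i'-1}^{(d)}\cdots F_{i+1}^{(d)}F_i^{(d)}(f)1_D.\tag{5.5.1}$$
Thus $\widehat{\mathscr S}_n(D)\subset1_D\widehat{\mathscr S}1_D$.

Moreover, let $A$ be supported on $D\times D$. By (5.5.1), a decorated $A$-monomial for $D$ acts as a decorated $A$-monomial for $\mathbf m$ with the same symbol. By Theorem 5.4, such elements span $1_D\widehat{\mathscr S}1_D$. ∎

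## 6. Surjectivity

By Proposition 4.1, there is a homomorphism $\rho:\widehat{\mathscr S}\to\mathscr S$ such that $\xi x_\nu=x_\mu h$ implies $\rho(\xi)m_\nu=m_\mu h$.

**Proposition 6.1.** *The map $\rho$ is surjective.*

*Proof.* For the tuple $\mathbf m'$ of 3.2, the image of $\rho$ contains $\Psi(\mathcal U_{\mathbb A})$ by Lemma 4.3. So $\rho$ is surjective in that case, by Theorem 3.3. Multiply on both sides by $1_D$ and use Lemma 5.5. ∎

It remains to recover the symmetric functions $f[Y_j]$ from Wada's smaller integral form.

**Lemma 6.2.** *Let $j<m$. Suppose that a subalgebra $\mathcal B\subset\widehat{\mathscr S}$ contains all $1_\nu$, all $E_j^{(d)}$ and $F_j^{(d)}$, and $\mathrm{Sym}[Y_j]$. Then $\mathcal B$ contains $\mathrm{Sym}[Y_{j+1}]$.*

*Proof.* We first derive an identity in $\mathbf U(\{j,j+1\})$. Call the two positions $1,2$, and omit the index of $E$, $F$, $\theta$ and $\widetilde K$. Fix $d\ge1$. If $\theta=z-Q_k$, put $G=E^{(d)}F^{(d)}$ and $Q=Q_k$. If $\theta=1$, put $G=E^{(d)}F^{(d)}(e_d)$ and $Q=0$.

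Reorder $G$ using (U2), (U4), (2.2.1) and (2.2.2). We obtain
$$G=g+G',\qquad g\in\mathbb K[\widetilde K^{\pm1}]\otimes\mathrm{Sym}[Y_1-q^2Y_2],$$
where $G'$ is a sum of terms as in (5.1.1) with $b_{12}=b_{21}\ge1$.

The operator $G'$ kills $x_{(a,0)}$. So Lemma 4.3 gives, for large $a$,
$$g\,x_{(a,0)}=x_{(a,0)}\prod_{b=a-d+1}^{a}(L_b-Q)\;\Sigma^-.$$
By (3.1.1), the right side is $x_{(a,0)}$ times a polynomial of total degree at most $d$, and of degree at most one in each variable. As this holds for all large $a$,
$$g=\sum_{k=0}^dg_k(\widetilde K)\,e_k[Y_1-q^2Y_2].$$

To find $g_d$, take the terms of degree $d$ in the $L$'s, and apply the character $T_b\mapsto q$, $L_b\mapsto q^{2(b-1)}$. It sends $\Sigma^-$ to $\left[\begin{smallmatrix}a\\ d\end{smallmatrix}\right]$, and we get
$$g_d(q^a)\,q^{d(a-1)}\begin{bmatrix}a\\ d\end{bmatrix}=q^{d(2a-d-1)}\begin{bmatrix}a\\ d\end{bmatrix}.$$
Thus $g_d=q^{-d^2}\widetilde K^d$, which is a unit at every weight. By Proposition 5.2(1), the other $g_k$ and all coefficients of $G'$ take values in $\mathbb A$ at every weight.

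Now transport this identity to $\widehat{\mathscr S}$. We prove $\mathrm{Sym}[Y_{j+1}]1_\nu\subset\mathcal B$ by descending induction on $\nu_j$. By their definition, all dotted divided powers of $E_j$ and $F_j$ lie in $\mathcal B$. In particular $G1_\nu\in\mathcal B$.

The element $G'1_\nu$ is an $\mathbb A$-combination of terms
$$F_j^{(s)}(f)\,E_j^{(s)}(f')\,h_1[Y_j]\,h_2[Y_j+Y_{j+1}]\,1_\nu\qquad(s\ge1).$$
By (2.2.1), $h_2[Y_j+Y_{j+1}]$ commutes with $E_j^{(s)}(f')$. We can therefore move it to the weight $\nu+s\alpha_j$, where the induction hypothesis applies. Hence $G'1_\nu\in\mathcal B$, and so $g1_\nu\in\mathcal B$.

Since $g_d$ is a unit, induction on $d$ gives $e_d[Y_j-q^2Y_{j+1}]1_\nu\in\mathcal B$ for all $d$. Together with $\mathrm{Sym}[Y_j]1_\nu$, these elements generate $\mathrm{Sym}[Y_{j+1}]1_\nu$. ∎

**Theorem 6.3.** *Let $n$ and $\mathbf m$ be arbitrary, and let $R$ be any commutative $\mathbb A$-algebra. Then $R\otimes\mathscr S_{n,r}(\mathbf m)$ is generated by the $1_\nu$ and the $X^{\pm(d)}_{i,0}$. In particular, $\Psi$, $\Psi_{\mathbb A}$ and every specialization of $\Psi_{\mathbb A}$ are surjective.*

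*Proof.* It suffices to treat $R=\mathbb A$. Let $\mathcal B$ be the preimage under $\rho$ of the subalgebra generated by the listed elements. By (3.1.2), $\rho(f[Y_1]1_\nu)$ is a scalar multiple of $1_\nu$. So $\mathcal B$ contains $\mathrm{Sym}[Y_1]$.

By Lemma 6.2, it contains every $\mathrm{Sym}[Y_j]$. Hence $\mathcal B=\widehat{\mathscr S}$, and Proposition 6.1 gives the first assertion. For the second, note that $1_\nu=\Psi\big(\prod_j\left[\begin{smallmatrix}K_j;0\\ \nu_j\end{smallmatrix}\right]\big)$. ∎

## 7. The kernel

**7.1.** Let $1_{j,d}\in\widehat{\mathscr S}$ be the sum of the $1_\nu$ with $\nu_j=d$. We call an ideal *initial* if it is generated by elements of the form $f[Y_j]1_{j,d}$, where $j$ is the first position.

Let $\mathcal I\subset\widehat{\mathscr S}$ be the ideal defined by (c) of 0.2. By (3.1.2), $f[Y_1]1_{1,d}$ acts on $1_{1,d}M$ as the scalar $f(Q_0,q^2Q_0,\dots,q^{2d-2}Q_0)$. For $f=e_t$, this is the scalar in (c). Since $M$ is torsion-free, it follows that
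$$\mathcal I\subset\ker\rho,\quad\text{and every initial ideal contained in }\ker\rho\text{ is contained in }\mathcal I.\tag{7.1.1}$$

**Lemma 7.2.** *Let $m\ge2$ and $D=\{2,\dots,m\}$. If $\mathcal N$ is an initial ideal of $\widehat{\mathscr S}$, then $1_D\mathcal N1_D$ is an initial ideal of $\widehat{\mathscr S}'=\widehat{\mathscr S}_n(D)$.*

*Proof.* We may assume that $\mathcal N$ is generated by one element $\kappa=f[Y_1]1_{1,d}$. Let $\mathcal L\subset1_{1,d}\widehat{\mathscr S}1_{1,d}$ be the subalgebra generated by the idempotents and the generators belonging to the positions in $D$. It commutes with $\mathrm{Sym}[Y_1]$.

By Theorem 5.4, $1_D\widehat{\mathscr S}1_{1,d}$ is spanned by decorated $A$-monomials, where the first row of $A$ is zero and the first column has sum $d$. We may take $F_{A,1}$ to be the leftmost factor. Then $E_1$ does not occur, and $F_1$ occurs only in the factor $F_1^{(d)}$ of $F_{A,1}$. This gives the first inclusion below, and $\dagger$ gives the second:
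$$1_D\widehat{\mathscr S}1_{1,d}\subset\widehat{\mathscr S}'\,F_1^{(d)}\,\mathrm{Sym}[Y_1]\,\mathcal L,\qquad 1_{1,d}\widehat{\mathscr S}1_D\subset\mathcal L\,\mathrm{Sym}[Y_1]\,E_1^{(d)}\,\widehat{\mathscr S}'.$$
Therefore
$$1_D\mathcal N1_D\subset\widehat{\mathscr S}'\,F_1^{(d)}\,\kappa\,\mathrm{Sym}[Y_1]\,\mathcal L\,E_1^{(d)}\,\widehat{\mathscr S}'.$$

The relations (a) and (b) for $D$ and $n-d$ hold in $\mathcal L$. So $\mathcal L$ is a quotient of $\widehat{\mathscr S}_{n-d}(D)$. Apply Theorem 5.4 and (4.5.1) to the monomials in which all $E$'s stand to the left of all $F$'s. It follows that $\mathcal L$ is spanned by elements $\mathsf E\,h\,\mathsf F\,1_\lambda$. Here $\mathsf E$ and $\mathsf F$ are products of dotted divided powers with indices $i\ge2$, and $h\in\mathrm{Sym}[Y_2]\cdots\mathrm{Sym}[Y_m]$.

By (U4), $\mathsf E$ commutes with $F_1^{(d)}$, and $\mathsf F$ commutes with $E_1^{(d)}$. Also, $\mathrm{Sym}[Y_j]$ commutes with $F_1^{(d)}$ for $j\ge3$. Move these factors, and $1_\lambda$, into the outer copies of $\widehat{\mathscr S}'$. We find that $1_D\mathcal N1_D$ is generated by its elements
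$$\zeta=F_1^{(d)}\,\kappa\,g[Y_1]\,g'[Y_2]\,E_1^{(d)}\,1_D1_{2,b}\qquad(g,g'\in\mathrm{Sym},\ b\ge0).$$

Let $\nu_1=0$ and $\nu_2=b$. By Lemma 4.3, $\zeta x_\nu=x_\nu y$, where $y$ lies in the subalgebra generated by $L_1,\dots,L_b,T_1,\dots,T_{b-1}$ and is independent of the other entries of $\nu$. Absorbing the $T$'s into $x_\nu$, we may assume that $y\in\mathbb A[L_1,\dots,L_b]$.

Since $\zeta$ is $\widehat{\mathscr H}$-linear, $x_\nu yT_a=qx_\nu y$ for $a<b$. By (3.1.1), this says
$$(y-s_ay)(q^{-1}L_{a+1}-qL_a)=0 .$$
So $y$ is symmetric, and $\zeta=y[Y_2]1_{2,b}$ in $\widehat{\mathscr S}'$. ∎

**Theorem 7.3.** *Let $n$ and $\mathbf m$ be arbitrary, and let $R$ be any commutative $\mathbb A$-algebra. Then $R\otimes\mathscr S_{n,r}(\mathbf m)$ is the quotient of $R\otimes\dot{\mathbf U}_{\mathbb A}$ by the relations* (a), (b), (c) *of 0.2.*

*Proof.* By right exactness of the tensor product, we may take $R=\mathbb A$. By Theorem 5.4, Proposition 6.1 and (7.1.1), it remains to prove $\ker\rho\subset\mathcal I$. The ideal $\ker\rho$ is graded. Let $\xi\in1_\mu(\ker\rho)1_\nu$ be homogeneous of degree $t$.

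Choose $s\geq 1$ with $r+s-n(r-1)>t$. Enlarge $\mathbf m$ to $\mathbf m'$ as in 3.2, and then add $s$ new components of size $n$ on the left, as in 3.4. We mark the resulting objects by $(s)$. Let $D$ be the set of the original positions, so that $\widehat{\mathscr S}=1_D\widehat{\mathscr S}^{(s)}1_D$. Call a weight *new* if it has a nonzero entry in a new component. Let $\mathcal N$ be the ideal of $\widehat{\mathscr S}^{(s)}$ generated by the $1_\lambda$ with $\lambda$ new.

*Step 1: $1_D\mathcal N1_D\subset\ker\rho$, and $\xi\in\mathcal N$.*

If $\lambda$ is new, then $m_\lambda$ is divisible by $\prod_{k=0}^{r-1}(L_1-Q_k)$. So it maps to zero under $\mathscr H^{(s)}\to\mathscr H$. By 3.2, a homomorphism that factors through $m_\lambda\mathscr H^{(s)}$ takes its values in $\mathscr H^{(s)}m_\lambda\mathscr H^{(s)}$. This proves the first assertion.

Write $\rho^{(s)}(\xi)=\sum c_{ST}\varphi_{ST}$. Evaluate at $m_\nu$ and project to $\mathscr H$. The result is zero, because $\xi\in\ker\rho$. The terms of new shape vanish under the projection. The other $m_{ST}$ map to the corresponding elements for $\mathbf m'$, which are linearly independent. Hence only new shapes occur in the sum.

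Each $\varphi_{ST}$ factors through its shape, and $\rho^{(s)}$ is surjective. So there is $\eta\in1_\mu\mathcal N1_\nu$ with $\rho^{(s)}(\xi-\eta)=0$. By (3.4.1), the component of degree $t$ of $\xi-\eta$ is zero. Since $\mathcal N$ is graded, $\xi\in\mathcal N$.

*Step 2: $1_D\mathcal N1_D\subset\mathcal I$.*

For a position $c$ in a new component, let $D_c$ consist of $D$ and all positions $\ge c$ in the new components. This set is admissible. Let $\mathcal N_c$ be the ideal of $\widehat{\mathscr S}_n(D_c)$ generated by the $1_{c,d}$ with $d>0$. It is initial, and is contained in $\mathcal N$.

Apply Lemma 7.2 repeatedly to remove the positions of $D_c\setminus D$. We find that $1_D\mathcal N_c1_D$ is an initial ideal of $\widehat{\mathscr S}$. By Step 1 and (7.1.1), it is contained in $\mathcal I$.

Now let $\lambda$ be a new weight, with first nonzero entry at the position $c$, and let $\mu'$ be supported on $D$. By Theorem 5.4, $1_{\mu'}\widehat{\mathscr S}^{(s)}1_\lambda$ is spanned by decorated $A$-monomials, where $A$ has row sums $\mu'$ and column sums $\lambda$. The columns to the left of $c$ vanish, so we may take $F_{A,c}$ to be the leftmost factor. The weight $\lambda'$ immediately before this factor is applied satisfies
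$$\lambda'_c=\lambda_c>0,\qquad 0\le\lambda'_i=\mu'_i-a_{ic}\le\mu'_i\quad(i\ne c).$$
Thus $\lambda'$ is supported on $D\cup\{c\}$. By Lemma 5.5,
$$1_D\widehat{\mathscr S}^{(s)}1_\lambda\widehat{\mathscr S}^{(s)}1_D\subset\sum_{\lambda'}1_D\widehat{\mathscr S}^{(s)}1_{\lambda'}\widehat{\mathscr S}^{(s)}1_D\subset1_D\mathcal N_c1_D\subset\mathcal I .$$

The two steps show that $\xi$ lies in the extension of $\mathcal I$ to $\mathbb A[Q_{-s},\dots,Q_{-1}]$. Taking the constant term in the new parameters gives $\xi\in\mathcal I$. ∎

**Corollary 7.4.** *For all $n$ and $\mathbf m$, the kernel of $\Psi:\mathcal U\to\mathbb K\otimes\mathscr S_{n,r}(\mathbf m)$ is generated by*
$$p^+_{j,t}-p^-_{j,t},\qquad K_1\cdots K_m-q^n,\qquad\prod_{a=0}^n(K_j-q^a),$$
*together with the relations* (b) *and* (c). *In these relations $e_t[Y_j]$ is expressed through the $p^+_{j,s}$, and $1_\nu$ stands for $\prod_j\left[\begin{smallmatrix}K_j;0\\ \nu_j\end{smallmatrix}\right]$.*

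*Proof.* The quotient by the first family is $\mathbf U$. Modulo the next two families, the $K_j$ are simultaneously diagonalizable, with eigenvalues $q^{\nu_j}$ for $\nu\in\varLambda_n$. The associated idempotents are the stated products. So the quotient by all three families is $\dot{\mathbf U}$ modulo (a). Now apply Theorem 7.3 with $R=\mathbb K$. ∎

**Remark 7.5.** Neither (b) nor (c) can be omitted. Without (c) we obtain $\widehat{\mathscr S}$, which has infinite rank for $n\ge1$.

For (b), take $\mathbf m=(1,1)$ and $n=1$. On a one-dimensional space of weight $(1,0)$, put
$$X^\pm_{1,t}=0,\qquad p_t[Y_1]=Q_0^t,\qquad p_t[Y_2]=q^{-2t}(Q_0^t-Q_1^t).$$
Then $J_{1,t}=q^{-1}Q_1^t$ for all $t\ge0$, so (U4) holds. This $\mathbf U$-module satisfies (a) and (c), but not (b).

## 8. The case $q=1$

Let $\mathscr S^{\mathbf 1}_{n,r}(\mathbf m)$ be the specialization at $q=1$ over $\mathbb Q(Q_0,\dots,Q_{r-1})$. Let $\mathfrak g(\mathbf m)$ be the deformed current Lie algebra of [W16, §2] over this field, with generators $X^\pm_{i,t}$ and $I_{j,t}$. By [W16, Theorem 8.4], there is a homomorphism $\Psi_{\mathbf 1}:U(\mathfrak g(\mathbf m))\to\mathscr S^{\mathbf 1}_{n,r}(\mathbf m)$ sending the generators to the specializations of the operators in Theorem 3.3.

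**Corollary 8.1.** *The map $\Psi_{\mathbf 1}$ is surjective for all $n$ and $\mathbf m$.*

*Proof.* Use Theorem 6.3 and $1_\nu=\Psi_{\mathbf 1}\big(\prod_j\binom{I_{j,0}}{\nu_j}\big)$. ∎

For $r$-partitions $\lambda,\mu,\nu$, let $\mathrm{LR}^\nu_{\lambda\mu}$ be the product of the Littlewood–Richardson coefficients of their components. Let $\Delta(\lambda)$ be the Weyl module, which may be zero when $\mathbf m$ is small. Wada proved the following decomposition when $m_k\ge n=|\lambda|+|\mu|$ for all $k<r$ [W16, Proposition 10.1], and expected it in general.

**Proposition 8.2.** *For every $\mathbf m$, we have $\Delta(\lambda)\otimes\Delta(\mu)\cong\bigoplus_\nu\Delta(\nu)^{\oplus\mathrm{LR}^\nu_{\lambda\mu}}$ as $\mathfrak g(\mathbf m)$-modules.*

*Proof.* Take $\mathbf m'$ and $D$ as in 3.2, so that $\Delta(\lambda)=1_D\Delta'(\lambda)$. For consecutive $i<i'$ in $D$, consider the following elements of $\mathfrak g(\mathbf m')$:
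$$[X^+_{i,t},[X^+_{i+1,0},\dots,X^+_{i'-1,0}]\cdots],\qquad[X^-_{i'-1,0},[X^-_{i'-2,0},\dots,X^-_{i,t}]\cdots].$$
Expand the brackets and apply them to $1_D\Delta'(\lambda)$. Every product other than the one in the displayed order passes through a weight with a negative entry, and so acts by zero. By (5.5.1), these elements therefore act as the corresponding generators of $\mathfrak g(\mathbf m)$. The generators $I_{j,t}$ with $j\in D$ also act in the same way for both Lie algebras.

All these elements are primitive. Since all weights have nonnegative entries, the part of $\Delta'(\lambda)\otimes\Delta'(\mu)$ with weights supported on $D$ is $\Delta(\lambda)\otimes\Delta(\mu)$. The assertion follows by taking this part in Wada's decomposition for $\mathbf m'$. ∎
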